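\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\renewcommand{\labelitemi}{$\circ$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[A short proof of the doubling theorem]{A short proof of the doubling theorem for asymptotically flat half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the doubling theorem of M.~Eichmair and T.~Koerber for asymptotically flat half-spaces of dimension $3\leq n\leq 7$, and hence of the Riemannian Penrose inequality for such spaces. A smooth metric on the double is written down explicitly and then corrected by a single conformal factor, which is the sum of a geometric series. The construction uses no density theorem, no mean curvature flow, and no compactness argument for horizons. We also give a new proof of rigidity, based on the Hahn--Banach theorem.
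\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold with boundary that is complete, connected, and of dimension $3\leq n\leq7$. We write $\nu$ for the inward unit normal of $\partial M$ and $H(\partial M,g)$ for the tangential divergence of $-\nu$. One calls $(M,g)$ an asymptotically flat half-space if the scalar curvature $R(g)$ and $H(\partial M,g)$ are integrable and if, outside a compact set, $M$ has a chart onto $\{x\in\R^n:x^n\geq0,\ |x|>1\}$ in which
\begin{equation}\label{decay}
|g-\bar g|+|x|\,|\partial g|+|x|^2\,|\partial^2g|=O(|x|^{-\tau})\qquad\text{for some }\tau>\frac{n-2}{2}.
\end{equation}
Here, $\bar g$ is the Euclidean metric. With $\omega_{n-1}$ the area of the unit sphere in $\R^n$, the mass $m(g)$ is defined by
\begin{equation}\label{mass}
2\,(n-1)\,\omega_{n-1}\,m(g)=\lim_{\lambda\to\infty}\bigg(\sum_{i,j=1}^n\int_{\{|x|=\lambda,\,x^n\geq0\}}(\partial_jg_{ij}-\partial_ig_{jj})\,\frac{x^i}{\lambda}+\sum_{i=1}^{n-1}\int_{\{|x|=\lambda,\,x^n=0\}}g_{in}\,\frac{x^i}{\lambda}\bigg).
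\end{equation}
S.~Almaraz, E.~Barbosa, and L.~L.~de Lima \cite{ABDL} have proved that $m(g)$ does not depend on the chart and that $m(g)\geq 0$ if $R(g)\geq0$ and $H(\partial M,g)\geq0$.

Let $\Sigma\subset M$ be a non-empty compact hypersurface with $\Sigma\cap\partial M=\partial\Sigma$ that separates a bounded open set $\Omega$ from a connected open neighborhood of infinity. We put $M(\Sigma)=M\setminus\Omega$. A component of $\Sigma$ is closed if it has no boundary, and it is a free boundary hypersurface if it meets $\partial M$ orthogonally. We say that $\Sigma$ is \emph{admissible} if it is minimal and each component is of one of these two types. It is a \emph{horizon boundary} if, in addition, its components are the only connected, compact minimal hypersurfaces of either type in $M(\Sigma)$. The energy conditions we work with are
\begin{equation}\label{energy}
R(g)\geq0\ \text{ in }M(\Sigma)\qquad\text{and}\qquad H(\partial M,g)\geq0\ \text{ on }M(\Sigma)\cap\partial M.
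\end{equation}
The corresponding notions for manifolds without boundary are recalled in Appendix \ref{af}.

For manifolds without boundary, the Riemannian Penrose inequality is due to G.~Huisken and T.~Ilmanen \cite{HI}, H.~L.~Bray \cite{Bray}, and H.~L.~Bray and D.~A.~Lee \cite{BL}. For half-spaces, T.~Koerber \cite{Koerber} has treated connected free boundary horizons in dimension three by inverse mean curvature flow. M.~Eichmair and T.~Koerber \cite{EK} have settled the general case by doubling.

\subsection*{Outline of the results}
We give new proofs of the three results of \cite{EK} on half-spaces.

\begin{thm}[{\cite[Theorem 8]{EK}}]\label{main}
Suppose that $(M,g)$ is an asymptotically flat half-space of dimension $3\leq n\leq7$, that $\Sigma$ is its horizon boundary, and that \eqref{energy} holds. For every $\varepsilon>0$, there is an asymptotically flat manifold $(\tilde M,\tilde g)$ with a horizon boundary $\hat\Sigma$ such that
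\begin{itemize}
\item $R(\tilde g)\geq0$ in $\tilde M(\hat\Sigma)$,
\item $|\tilde m(\tilde g)-2\,m(g)|<\varepsilon$, and
\item $\big||\hat\Sigma|_{\tilde g}-2\,|\Sigma|_g\big|<\varepsilon$.
\end{itemize}
\end{thm}

\begin{coro}[{\cite[Corollary 10]{EK}}]\label{penrose}
Under the assumptions of Theorem \ref{main},
\begin{equation}\label{RPI half}
m(g)\geq2^{-\frac{n}{n-1}}\left(\frac{|\Sigma|_g}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
\end{coro}

\begin{thm}[{\cite[Theorem 12]{EK}}]\label{rigidity}
If, in addition, equality holds in \eqref{RPI half}, then $(M(\Sigma),g)$ is isometric to the Schwarzschild half-space of mass $m=m(g)$,
\[
\Big(\{x\in\R^n:x^n\geq0,\ |x|^{n-2}\geq m\},\ (1+m\,|x|^{2-n})^{\frac4{n-2}}\,\bar g\Big).
\]
\end{thm}

The proof of Theorem \ref{main} in \cite{EK} is a chain of approximations. A density theorem, which rests on a boundary value problem on a non-compact domain with corners, makes the end conformally flat. The horizon is made strictly mean-convex, the doubled metric is mollified following P.~Miao \cite{Miao}, and the doubled horizon is smoothed by mean curvature flow. A second elliptic problem restores the sign of the scalar curvature. The horizon is tracked by three compactness arguments. The recent work of C.~Li \cite{Li} on half-spaces with additional ends also proceeds by density, mollification, and conformal correction, and quotes \eqref{RPI half} from \cite{EK}.

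\subsection*{Outline of the proof}
We let all errors accumulate and remove them at once. First, we cut $g$ off to $\bar g$ at a large radius $\lambda$, with no regard for \eqref{energy}. We then double $M$ using a collar in which $\Sigma$ is a product, so that the double $\tilde\Sigma$ of $\Sigma$ is smooth from the start. The metric is smoothed by replacing the distance $|t|$ to $\partial M$ by a smooth convex function of $t$. The errors in the scalar curvature and the mean curvature of $\tilde\Sigma$ form one signed measure $\sigma$. Its total variation is $O(\lambda^{n-2-\tau})$ and may be large, but its Newtonian potential is $O(\lambda^{-\tau})$. A geometric series therefore gives a conformal factor $1+O(\lambda^{-\tau})$ that removes $\sigma$. The new mass is a fixed multiple of the integral of $\sigma$, up to the product of these two bounds, and this product tends to zero.

Since the new metric is uniformly close to the doubled one, its horizon has area at least $2\,|\Sigma|_g-o(1)$. This already gives Corollary \ref{penrose}. Should the area be too large for Theorem \ref{main}, we scale the metric down and restore the mass by a distant shell of matter. In particular, we neither need nor prove that the horizons converge to $\tilde\Sigma$, which is a by-product of the argument in \cite{EK}.

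If equality holds in \eqref{RPI half}, we show that the local variations of the curvature cannot be dense among continuous functions. The Hahn--Banach theorem then yields static potentials near $\partial M$. These force the double to be smooth, so that the rigidity theorem for manifolds without boundary applies. This replaces the mixed boundary value problems, the growth estimate for subharmonic functions, and the explicit tensor perturbation in \cite{EK}.

Several ingredients come from earlier work. The reduction to \cite{BL} by doubling is the strategy of \cite{EK}. The cut-off and Lemma \ref{cutoff} are the first step of the density theorems of R.~Schoen and S.-T.~Yau \cite{SY81} and of \cite{ABDL}. Our smoothing is an intrinsic form of the rounding of M.~Gromov and H.~B.~Lawson \cite{GL}. Conformal correction after gluing goes back to \cite{Bray,Miao}. The link between minimal mass and static potentials is due to J.~Corvino \cite{Corvino}; for static potentials on manifolds with boundary, see \cite{HH,Sheng}. Lemma \ref{w} combines a conformal deformation in the spirit of J.~Lohkamp \cite{Lohkamp} with a weight function of the kind used by A.~V.~Fursikov and O.~Yu.~Imanuvilov \cite{FI}. The results that we quote are stated in the appendices. No result of \cite{EK} is used.

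\section{Reduction to Euclidean ends}\label{s2}

In Sections \ref{s2}--\ref{s4}, $(M,g)$ is an asymptotically flat half-space and $\Sigma$ is an admissible hypersurface such that \eqref{energy} holds. We do not assume that $\Sigma$ is a horizon boundary.

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. We set $|x|=1$ outside the chart. For large $\lambda$, let $\chi_\lambda=\chi(|x|/\lambda)$, $A_\lambda=\{\lambda\leq|x|\leq2\,\lambda\}\subset M$, and
\[
g_\lambda=\chi_\lambda\,g+(1-\chi_\lambda)\,\bar g,\qquad r_\lambda=R(g_\lambda)-\chi_\lambda\,R(g),\qquad b_\lambda=H(\partial M,g_\lambda)-\chi_\lambda\,H(\partial M,g).
\]

\begin{lem}\label{cutoff}
The functions $r_\lambda$ and $b_\lambda$ are supported in $A_\lambda$. As $\lambda\to\infty$, we have $r_\lambda=O(\lambda^{-\tau-2})$, $b_\lambda=O(\lambda^{-\tau-1})$, and
\[
\int_Mr_\lambda\dd v(g_\lambda)+2\int_{\partial M}b_\lambda\dd\mu(g_\lambda)=-2\,(n-1)\,\omega_{n-1}\,m(g)+o(1).
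\]
\end{lem}

\begin{proof}
The metrics $g_\lambda$ satisfy \eqref{decay} uniformly in $\lambda$. This gives the pointwise bounds. Let $k=g_\lambda-\bar g$ and $Y^i=\sum_j(\partial_jk_{ij}-\partial_ik_{jj})$. In $A_\lambda$,
\[
R(g_\lambda)=\sum_{i=1}^n\partial_iY^i+O(\lambda^{-2\tau-2})\qquad\text{and}\qquad 2\,H(\partial M,g_\lambda)=Y^n+\sum_{i=1}^{n-1}\partial_ik_{in}+O(\lambda^{-2\tau-1}).
\]
We integrate over $A_\lambda$ and $A_\lambda\cap\partial M$, add, and apply the divergence theorem. The two integrals of $Y^n$ over $A_\lambda\cap\partial M$ cancel. There is no contribution from $|x|=2\,\lambda$, and that from $|x|=\lambda$ is minus the bracket in \eqref{mass}. The errors are $O(\lambda^{n-2-2\tau})=o(1)$. Finally, $\chi_\lambda\,R(g)$ and $\chi_\lambda\,H(\partial M,g)$ contribute $o(1)$ in $A_\lambda$ by integrability.
\end{proof}

\section{Smoothing of the double}\label{s3}

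In this section, $\lambda$ is fixed and $C_\lambda$ denotes constants that may depend on $\lambda$. Let $t$ be the distance to $\partial M$ and $\nabla t$ its gradient, both with respect to $g_\lambda$.

\begin{lem}\label{collar}
There is a collar $\partial M\times[0,\delta_0)$ of $\partial M$, with coordinates $(y,t)$, in which $\Sigma$ is given by $\partial\Sigma\times[0,\delta_0)$ and
\[
g_\lambda=dt^2+\gamma_t(dy+\beta_t\,dt,\,dy+\beta_t\,dt).
\]
Here, $\gamma_t$ are metrics and $\beta_t$ are vector fields on $\partial M$ with $\beta_0=0$. Where $|y|\geq3\,\lambda$, $\gamma_t$ is Euclidean and $\beta_t=0$.
\end{lem}

\begin{proof}
Near a point of $\partial\Sigma$, choose coordinates $(z^1,\dots,z^{n-1},t)$ with $\Sigma=\{z^1=0\}$ and let
\[
X=\nabla t-\big(dz^1(\nabla t)\big)\big|_{z^1=0}\ \partial_{z^1}.
\]
Then $dt(X)=1$ and $X$ is tangent to $\Sigma$. Since $\Sigma$ meets $\partial M$ orthogonally, $X=\nabla t$ on $\partial M$. These three properties persist when we patch such fields with each other, and with $\nabla t$ away from $\Sigma$, by a partition of unity. The flow of the resulting field $X$ defines the collar, and $\beta=X-\nabla t$.
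\end{proof}

Let $\tilde M$ consist of two copies of $M$ glued along $\partial M$ and let $\pi:\tilde M\to M$ be the projection. We give $\tilde M$ the smooth structure in which the two collars form $\partial M\times(-\delta_0,\delta_0)$, with $\pi(y,t)=(y,|t|)$. Then
\[
N=\pi^{-1}(M(\Sigma))
\]
is a connected smooth manifold with smooth boundary $\tilde\Sigma=\pi^{-1}(\Sigma)$.

Fix a smooth, even, convex function $\psi$ with $\psi(t)=|t|$ for $|t|\geq1$. For $0<\delta<\delta_0/2$, let $\psi_\delta(t)=\delta\,\psi(t/\delta)$. On $[-\delta,\delta]$,
\begin{equation}\label{psi}
0<\psi_\delta\leq\delta,\qquad|\psi_\delta'|\leq1,\qquad0\leq\psi_\delta''\leq C\,\delta^{-1},\qquad\text{and}\qquad\int_{-\delta}^\delta\psi_\delta''\dd t=2.
\end{equation}
Define $\pi_\delta:\tilde M\to M$ by $\pi_\delta(y,t)=(y,\psi_\delta(t))$ in the collar and by $\pi_\delta=\pi$ elsewhere. This map is smooth and $\pi_\delta(N)\subset M(\Sigma)$. Let
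\[
g_{\lambda,\delta}=\pi_\delta^*g_\lambda+(1-\psi_\delta'(t)^2)\,dt^2\qquad\text{and}\qquad T=\{(y,t):|y|\leq3\,\lambda,\ |t|\leq\delta\}.
\]
We regard functions on $\partial M$ as functions on the collar that do not depend on $t$.

\begin{lem}\label{smoothing}
The tensor $g_{\lambda,\delta}$ is a smooth metric on $\tilde M$ that equals $\pi^*g_\lambda$ outside $T$. In particular, it is Euclidean near infinity. Moreover,
\begin{itemize}
\item $|g_{\lambda,\delta}-\pi^*g_\lambda|\leq C_\lambda\,\delta$,
\item $R(g_{\lambda,\delta})=R(g_\lambda)\circ\pi_\delta+2\,\psi_\delta''\,H(\partial M,g_\lambda)+e$ for a smooth function $e$, and
\item $e$ and $H(\tilde\Sigma,g_{\lambda,\delta})$ are supported in $T$ and bounded by $C_\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
In the collar,
\[
g_{\lambda,\delta}=dt^2+\gamma_{\psi_\delta}(dy+\psi_\delta'\,\beta_{\psi_\delta}\,dt,\,dy+\psi_\delta'\,\beta_{\psi_\delta}\,dt),
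\]
and $\pi^*g_\lambda$ is given by the same formula with $|t|$ in place of $\psi_\delta$. Since $\beta_0=0$, we have $|\beta_{\psi_\delta}|\leq C_\lambda\,\delta$ in $T$. By \eqref{psi}, the two metrics differ by at most $C_\lambda\,\delta$ and the first derivatives of $g_{\lambda,\delta}$ are bounded by $C_\lambda$. As $\tilde\Sigma$ does not depend on $\delta$, the claim about its mean curvature follows.

Let $R_0$, $h_0$, and $H_0$ be the intrinsic scalar curvature, the second fundamental form, and the mean curvature of the level sets of $t$ in $(M,g_\lambda)$, with signs such that $H_0=H(\partial M,g_\lambda)$ on $\partial M$. By the Gauss and Riccati equations,
\[
R(g_\lambda)=R_0+2\,dH_0(\nabla t)-H_0^2-|h_0|^2.
\]
The same identity holds for $g_{\lambda,\delta}$, for which $t$ has the unit gradient $\partial_t-\psi_\delta'\,\beta_{\psi_\delta}$. The map $\pi_\delta$ is an isometry on each level set and sends this gradient to $\psi_\delta'\,\nabla t$. The level sets in $(\tilde M,g_{\lambda,\delta})$ therefore have second fundamental form $\psi_\delta'\,\pi_\delta^*h_0$, and
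\[
R(g_{\lambda,\delta})=(\psi_\delta')^2\,R(g_\lambda)\circ\pi_\delta+\big(1-(\psi_\delta')^2\big)\,R_0\circ\pi_\delta+2\,\psi_\delta''\,H_0\circ\pi_\delta.
\]
Since $|H_0\circ\pi_\delta-H(\partial M,g_\lambda)|\leq C_\lambda\,\delta$ in $T$, the claim about $e$ follows from \eqref{psi}.
\end{proof}

\section{Conformal correction of the curvature}\label{s4}

In this section, we remove the errors made in Sections \ref{s2} and \ref{s3}. Let
\[
f=r_\lambda\circ\pi_\delta+2\,\psi_\delta''\,b_\lambda+e.
\]
By Lemma \ref{smoothing} and \eqref{energy},
\begin{equation}\label{good part}
R(g_{\lambda,\delta})-f=(\chi_\lambda\,R(g))\circ\pi_\delta+2\,\psi_\delta''\,\chi_\lambda\,H(\partial M,g)\geq0\qquad\text{in }N.
\end{equation}
We consider the compactly supported signed measure
\[
\sigma=f\dd v+2\,H(\tilde\Sigma,g_{\lambda,\delta})\dd\mu
\]
on $N$. The volume $\mathrm{d}v$, the area $\mathrm{d}\mu$ of $\tilde\Sigma$, and the distance $d$ refer to $g_{\lambda,\delta}$. The mean curvature is the tangential divergence of $-\nu$, where $\nu$ is the unit normal pointing into $N$.

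\begin{lem}\label{sigma}
If $\delta=\delta(\lambda)$ is sufficiently small, then, as $\lambda\to\infty$, $|g_{\lambda,\delta}-\pi^*g|=O(\lambda^{-\tau})$ and
\begin{itemize}
\item $\sigma(N)=-4\,(n-1)\,\omega_{n-1}\,m(g)+o(1)$,
\item $|\sigma|(N)=O(\lambda^{n-2-\tau})$,
\item $\sup_{p\in N}\int_Nd(p,q)^{2-n}\dd|\sigma|(q)=O(\lambda^{-\tau})$.
\end{itemize}
\end{lem}

\begin{proof}
The estimate for the metric follows from \eqref{decay} and Lemma \ref{smoothing}.

Fix $\lambda$ and let $\delta\searrow0$. The densities $e$ and $H(\tilde\Sigma,g_{\lambda,\delta})$ stay bounded, while the volume of $T$ and the area of $T\cap\tilde\Sigma$ tend to zero. For $1<\theta<(n-1)/(n-2)$, the function $d(p,\cdot)^{2-n}$ is bounded in $L^\theta(T)$ and in $L^\theta(\tilde\Sigma)$, uniformly in $p$ and $\delta$. By H\"older's inequality, these two densities contribute less than $\lambda^{-\tau}$ to each of the three quantities once $\delta$ is small.

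By \eqref{psi}, the integral of $r_\lambda\circ\pi_\delta+2\,\psi_\delta''\,b_\lambda$ tends to $2\int_M r_\lambda+4\int_{\partial M}b_\lambda$. Lemma \ref{cutoff} now gives the first item. The function $r_\lambda\circ\pi_\delta$ is $O(\lambda^{-\tau-2})$ and is supported in an almost Euclidean annulus of volume $O(\lambda^n)$, over which $d(p,\cdot)^{2-n}$ has integral $O(\lambda^2)$. On each level set of $t$ with $|t|\leq\delta$, the function $b_\lambda$ is $O(\lambda^{-\tau-1})$ and is supported in an almost Euclidean annulus of area $O(\lambda^{n-1})$, over which $d(p,\cdot)^{2-n}$ has integral $O(\lambda)$. Integrating the latter bounds against $2\,\psi_\delta''\dd t$, we obtain the other two items.
\end{proof}

\begin{prop}\label{double}
For every large $\lambda$, there is a smooth metric $\hat g_\lambda$ on $\tilde M$ such that
\begin{itemize}
\item $R(\hat g_\lambda)\geq0$ in $N$ and $H(\tilde\Sigma,\hat g_\lambda)=0$,
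\item $\hat g_\lambda=u^{\frac4{n-2}}\,\bar g$ near infinity, where $u$ is harmonic and tends to $1$,
\item $\sup_{\tilde M}|\hat g_\lambda-\pi^*g|_{\pi^*g}=O(\lambda^{-\tau})$, and
\item $\tilde m(\hat g_\lambda)=2\,m(g)+o(1)$ as $\lambda\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\delta$ be as in Lemma \ref{sigma} and $c_n=4\,(n-1)/(n-2)$. The Sobolev inequality \eqref{sobolev} holds on $(M(\Sigma),g)$, which is a connected Lipschitz domain whose end is bi-Lipschitz to that of a Euclidean half-space; cp.~\cite[Lemma 3.1]{SY79}. Adding the inequalities for the two halves, we see that it holds on $(N,g_{\lambda,\delta})$ with a constant independent of $\lambda$. By Lemma \ref{green}, the Neumann Green function of $(N,g_{\lambda,\delta})$ satisfies $0<G\leq C\,d^{2-n}$ with $C$ independent of $\lambda$. By Lemma \ref{sigma}, the operator
\[
(Kw)(p)=-c_n^{-1}\int_NG(p,q)\,w(q)\dd\sigma(q)
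\]
on bounded Borel functions has norm $O(\lambda^{-\tau})$. Hence
\[
u=\sum_{j=0}^\infty K^j1=1+O(\lambda^{-\tau})
\]
satisfies $u=1+Ku$. Thus $u$ tends to $1$ at infinity and is a weak solution of
\begin{equation}\label{pde}
c_n\,\Delta u=f\,u\ \text{ in }N,\qquad c_n\,\partial_\nu u=2\,H(\tilde\Sigma,g_{\lambda,\delta})\,u\ \text{ on }\tilde\Sigma.
\end{equation}
The boundary and the coefficients are smooth, so $u\in C^\infty(N)$. We extend $u$ smoothly to $\tilde M$, keeping $u=1+O(\lambda^{-\tau})$, and set $\hat g_\lambda=u^{4/(n-2)}\,g_{\lambda,\delta}$. The first item follows from \eqref{conformal}, \eqref{good part}, and \eqref{pde}. The second and third items hold by construction.

Near infinity, $u=1+\frac12\,\tilde m(\hat g_\lambda)\,|x|^{2-n}+O(|x|^{1-n})$. Integrating \eqref{pde} and using Lemma \ref{sigma}, we find
\[
-2\,(n-1)\,\omega_{n-1}\,\tilde m(\hat g_\lambda)=\int_Nu\dd\sigma=\sigma(N)+O(\lambda^{n-2-2\tau})=-4\,(n-1)\,\omega_{n-1}\,m(g)+o(1).\qedhere
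\]
\end{proof}

\section{Proof of Theorem \ref{main}}

For $D\subset M$, let $P(D,g)$ be the perimeter of $D$ in $M\setminus\partial M$. Let
\[
\alpha(g)=\inf\{P(D,g):D\supset\Omega\text{ has finite volume}\}.
\]
If $\Sigma$ is a horizon boundary, then $\alpha(g)=|\Sigma|_g$; see Lemma \ref{minimizing}.

\begin{lem}\label{lower}
Suppose that $\Sigma$ is admissible and that \eqref{energy} holds. Then $(\tilde M,\hat g_\lambda)$ has a horizon boundary $\hat\Sigma_\lambda$ with $\tilde M(\hat\Sigma_\lambda)\subset N$ and $|\hat\Sigma_\lambda|_{\hat g_\lambda}\geq2\,\alpha(g)-o(1)$ as $\lambda\to\infty$. Moreover,
\begin{equation}\label{general}
m(g)\geq2^{-\frac n{n-1}}\left(\frac{\alpha(g)}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
\end{lem}

\begin{proof}
The horizon exists by Lemma \ref{outermost}. Each half of $\tilde M\setminus\tilde M(\hat\Sigma_\lambda)$ competes in the definition of $\alpha(g)$, so $|\hat\Sigma_\lambda|_{\pi^*g}\geq2\,\alpha(g)$. The area bound now follows from Proposition \ref{double}. To obtain \eqref{general}, apply Theorem \ref{RPI} to $\hat g_\lambda$ and let $\lambda\to\infty$.
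\end{proof}

This proves Corollary \ref{penrose}. For Theorem \ref{main}, we also need to be able to add mass.

\begin{lem}\label{shell}
Let $(\tilde M,\hat g)$ be asymptotically flat with horizon boundary $\hat\Sigma$ and $R(\hat g)\geq0$ in $\tilde M(\hat\Sigma)$. Suppose that $\hat g=u^{4/(n-2)}\,\bar g$ near infinity with $u$ harmonic. Given $s\geq0$, there are asymptotically flat metrics of mass $\tilde m(\hat g)+2\,s$ with horizon boundary $\hat\Sigma$ and non-negative scalar curvature in $\tilde M(\hat\Sigma)$ for which the area of $\hat\Sigma$ is arbitrarily close to $|\hat\Sigma|_{\hat g}$.
\end{lem}

\begin{proof}
The function $w=|x|^{2-n}/u$ is $\hat g$-harmonic near infinity. Let $F:[0,\infty)\to[0,1]$ be smooth and concave with $F(z)=z$ near $0$ and $F=1$ on $[2,\infty)$. For small $\eta>0$, the function $v=1+s\,\eta\,F(w/\eta)$, extended by the constant $1+s\,\eta$, is smooth and $\hat g$-superharmonic on $\tilde M$. By \eqref{conformal}, $v^{4/(n-2)}\,\hat g$ has non-negative scalar curvature in $\tilde M(\hat\Sigma)$. Its mass is $\tilde m(\hat g)+2\,s$ because $u\,v=u+s\,|x|^{2-n}$ near infinity.

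Since $0\leq v-1\leq s\,w$ and $|\partial v|\leq s\,|\partial w|$, there is $\lambda_1$ independent of $\eta$ such that all coordinate spheres of radius at least $\lambda_1$ enclose $\hat\Sigma$ and are strictly mean-convex in the new metric. By the maximum principle, all of its closed minimal hypersurfaces lie in $\{|x|<\lambda_1\}$. For small $\eta$, we have $v=1+s\,\eta$ on this set. So $\hat\Sigma$ is still the horizon boundary, and its area tends to $|\hat\Sigma|_{\hat g}$ as $\eta\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{double} and Lemma \ref{lower}, we may fix $\lambda$ such that
\[
|\tilde m(\hat g_\lambda)-2\,m(g)|<\varepsilon\qquad\text{and}\qquad|\hat\Sigma_\lambda|_{\hat g_\lambda}>2\,|\Sigma|_g-\varepsilon.
\]
Choose $c\in(0,1]$ such that the area of $\hat\Sigma_\lambda$ with respect to $c^2\,\hat g_\lambda$ is $\min\{|\hat\Sigma_\lambda|_{\hat g_\lambda},2\,|\Sigma|_g\}$. The mass of $c^2\,\hat g_\lambda$ is $c^{n-2}\,\tilde m(\hat g_\lambda)$, and $\tilde m(\hat g_\lambda)\geq0$ by Theorem \ref{RPI}. Lemma \ref{shell}, applied to $c^2\,\hat g_\lambda$ in the rescaled chart with $2\,s=(1-c^{n-2})\,\tilde m(\hat g_\lambda)$, gives the required metric.
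\end{proof}

\section{Static potentials and rigidity}

In this section, $(M,g)$ and $\Sigma$ are as in Theorem \ref{rigidity}. In particular, $m(g)>0$. We abbreviate $R=R(g)$ and $H=H(\partial M,g)$, and we write $R'(k)$ and $H'(k)$ for their linearizations in the direction of a symmetric tensor $k$. Throughout, $U$ is a non-empty open subset of $M$ with compact closure in $M(\Sigma)\setminus\Sigma$. It may intersect $\partial M$.

\begin{lem}\label{w}
Let $B$ be a small open ball with $\overline B\subset U\setminus\partial M$. There is $w\in C^\infty(M)$ such that
\begin{itemize}
\item $w=0$ near $\overline\Omega$ and $w=-1$ near infinity,
\item $\Delta w\leq0$ in $M\setminus B$ and $\partial_\nu w\leq0$ on $\partial M$, both with strict inequality at points of $\overline U$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\lambda$ with $\overline U\cup\overline\Omega\subset\{|x|<\lambda\}$. Choose $\varphi\in C^\infty(M)$ equal to $1$ on a connected set containing $\overline U\cup A_\lambda$ and equal to $-1$ outside a compact subset of $M(\Sigma)\setminus\Sigma$. Adding a uniformly small function with large normal derivative, we arrange that $\partial_\nu\varphi>0$ on $\partial M\cap\{\varphi\geq0\}$. After a further small perturbation, $0$ is a regular value and $\varphi$ has finitely many critical points in $\{\varphi\geq0\}$. Let $W$ be the component of $\{\varphi>0\}$ that contains $\overline U\cup A_\lambda$. Composing $\varphi$ with a diffeomorphism compactly supported in the connected manifold $W\setminus\partial M$, we move the critical points in $W$ into $B$.

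Let $w_0=-\exp(-\kappa/\varphi)$ in $W$ and $w_0=0$ elsewhere, where $\kappa>0$. Then $w_0$ is smooth and $\partial_\nu w_0<0$ on $W\cap\partial M$. Since $|\nabla\varphi|$ has a positive lower bound on $\overline W\setminus B$, for large $\kappa$,
\[
\Delta w_0=\varphi^{-4}\,\big[(\kappa^2-2\,\kappa\,\varphi)\,|\nabla\varphi|^2+\kappa\,\varphi^2\,\Delta\varphi\big]\,w_0<0\qquad\text{in }W\setminus B.
\]
As $d\chi_\lambda$ has compact support in $W$, we may take $w=C\,w_0+\chi_\lambda-1$ with $C$ large.
\end{proof}

\begin{lem}\label{not dense}
The pairs $(R'(k)+\zeta\,R,\ H'(k)+\zeta\,H)$, where the tensor $k$ and the function $\zeta$ are smooth with compact support in $U$, are not dense in $C_0(U)\times C_0(U\cap\partial M)$.
\end{lem}

\begin{proof}
Suppose that they are dense. Let $w$ be as in Lemma \ref{w} and choose $q\in C_c(U)$ with $q>c_n\,\Delta w$ on $\overline U$. Approximating $(q,0)$, we find $k$ and $\zeta$ with
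\[
R'(k)+\zeta\,R-c_n\,\Delta w>0\ \text{ on }\overline U,\qquad H'(k)+\zeta\,H-\tfrac{c_n}2\,\partial_\nu w>0\ \text{ on }\overline U\cap\partial M.
\]
For small $s>0$, let $u_s=1+s\,w$ and $g_s=u_s^{4/(n-2)}\,(g+s\,k)$. By \eqref{conformal}, uniformly on $\overline U$,
\begin{align*}
u_s^{\frac{n+2}{n-2}}\,R(g_s)&=(u_s-s\,\zeta)\,R+s\,\big(R'(k)+\zeta\,R-c_n\,\Delta w\big)+O(s^2),\\
u_s^{\frac n{n-2}}\,H(\partial M,g_s)&=(u_s-s\,\zeta)\,H+s\,\big(H'(k)+\zeta\,H-\tfrac{c_n}2\,\partial_\nu w\big)+O(s^2).
\end{align*}
Outside $U$, these identities hold with $k=0$, $\zeta=0$, and no error term. Hence $g_s$ satisfies \eqref{energy}. We have $g_s=g$ in a fixed neighborhood $Q$ of $\Sigma$, so $\Sigma$ is admissible for $g_s$. Near infinity, $g_s=(1-s)^{4/(n-2)}\,g$, so
\begin{equation}\label{drop}
m(g_s)=(1-s)^2\,m(g).
\end{equation}

We claim that $\alpha(g_s)\geq|\Sigma|_g-o(s)$. Let $D_s$ attain $\alpha(g_s)$; see Appendix \ref{exterior}. Since $|g_s-g|_g=O(s)$,
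\[
|\Sigma|_g\leq P(D_s,g)\leq|\Sigma|_g+O(s).
\]
By Lemma \ref{minimizing}, $D_s\to\Omega$ in $L^1_{loc}$ as $s\searrow0$. By lower semicontinuity, the perimeter of $D_s$ in $Q$ is at least $|\Sigma|_g-o(1)$, so its perimeter outside $Q$ is $o(1)$. It follows that $P(D_s,g_s)=P(D_s,g)+o(s)$, which proves the claim.

Now \eqref{general} for $g_s$ and equality in \eqref{RPI half} for $g$ give $m(g_s)\geq m(g)-o(s)$. This contradicts \eqref{drop}.
\end{proof}

\begin{lem}\label{even}
We have $R=0$ in $M(\Sigma)$. Moreover, if $g=dt^2+\gamma_t$ in Fermi coordinates along $\partial M$, then all $t$-derivatives of $\gamma_t$ of odd order vanish on $M(\Sigma)\cap\partial M$.
\end{lem}

\begin{proof}
If $R>0$ on some $U$ disjoint from $\partial M$, the functions $\zeta\,R$ are dense in $C_0(U)$, contrary to Lemma \ref{not dense}. So $R=0$ in $M(\Sigma)$.

Let $U$ be the product, in Fermi coordinates, of a small ball in $(M(\Sigma)\cap\partial M)\setminus\Sigma$ and a short interval $[0,t_0)$. By Lemma \ref{not dense} and the Hahn--Banach theorem, there are finite signed measures $\mathcal V$ on $U$ and $\mathcal W$ on $U\cap\partial M$, not both zero, such that, for all $k$ and $\zeta$,
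\begin{equation}\label{annihilate}
\int R'(k)\dd\mathcal V+\int(H'(k)+\zeta\,H)\dd\mathcal W=0.
\end{equation}
In $U\setminus\partial M$, $\mathcal V$ is therefore a distribution $V$ with $\nabla^2V-(\Delta V)\,g-V\Ric=0$; see \eqref{adjoint}. Taking the trace, we obtain
\begin{equation}\label{static}
\Delta V=0\qquad\text{and}\qquad\nabla^2V=V\Ric.
\end{equation}
In particular, $V$ is smooth. It extends smoothly to $U$ because it solves the linear ordinary differential equation $\partial_t^2V=\Ric(\partial_t,\partial_t)\,V$. Thus $\mathcal V=V\dd v+\mathcal V_0$ with $\mathcal V_0$ concentrated on $\partial M$. Put $\mathcal W_0=\mathcal W-2\,V\dd\mu$ and let $h$ be the second fundamental form of $\partial M$. By \eqref{adjoint}, we may rewrite \eqref{annihilate} as
\[
\int R'(k)\dd\mathcal V_0+\int H'(k)\dd\mathcal W_0+\int\zeta\,H\dd\mathcal W=\int_{\partial M}\langle V\,h+(\partial_\nu V)\,\gamma_0,\,k\rangle\dd\mu.
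\]
Let $\xi\in C_c^\infty(U)$. For $k=t^2\,\xi\,g$, we have $k=0$, $H'(k)=0$, and $R'(k)=-2\,(n-1)\,\xi$ on $\partial M$. Hence $\mathcal V_0=0$. For $k=t\,\xi\,g$, we have $k=0$ and $2\,H'(k)=-(n-1)\,\xi$ on $\partial M$. Hence $\mathcal W_0=0$. It follows that $V$ is not identically zero and that $V\,H=0$ and $V\,h+(\partial_\nu V)\,\gamma_0=0$ on $U\cap\partial M$. Taking the trace gives $\partial_\nu V=0$, and so $V\,h=0$.

By \eqref{static}, $V$ solves a linear equation of second order along every geodesic, so $V$ and $dV$ have no common zero. Hence $V\neq0$ on a dense open subset of $U\cap\partial M$, and $h=0$. Near a point of this subset, the tangential part of \eqref{static} reads, with $'=\partial_t$,
\begin{align*}
V''&=-\Delta_\gamma V-\tfrac12\,(\operatorname{tr}_\gamma\gamma')\,V',\\
\gamma''&=2\Ric(\gamma)+\gamma'\,\gamma^{-1}\,\gamma'-\tfrac12\,(\operatorname{tr}_\gamma\gamma')\,\gamma'-V^{-1}\,(2\,\nabla_\gamma^2V+V'\,\gamma').
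\end{align*}
This system determines the Taylor series of $(V,\gamma)$ in $t$ from $(V,\gamma)$ and $(V',\gamma')$ at $t=0$. It is invariant under $t\mapsto-t$, and $(V',\gamma')=0$ at $t=0$. So the series is even. By continuity, that of $\gamma$ is even on all of $M(\Sigma)\cap\partial M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
We now give $\tilde M$ the smooth structure defined by the Fermi coordinates of $g$. By Lemma \ref{even}, $\pi^*g$ is smooth and scalar flat on $N$. Near a point of $\partial\Sigma$, $\Sigma$ is a graph $y^1=\phi(y^2,\dots,y^{n-1},t)$ with $\partial_t\phi=0$ at $t=0$. The minimal surface equation can be solved for $\partial_t^2\phi$ and, by Lemma \ref{even}, is invariant under $t\mapsto-t$ to infinite order along $\partial\Sigma$. As above, the Taylor series of $\phi$ in $t$ is even. So $\tilde\Sigma$ is a smooth minimal hypersurface of area $2\,|\Sigma|_g$.

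By Lemma \ref{minimizing}, applied to each half, $\tilde\Sigma$ is strictly outer-minimizing. By Lemma \ref{chart}, $(N,\pi^*g)$ is asymptotically flat with mass $2\,m(g)$. Theorem \ref{RPI rigid} shows that $(N,\pi^*g)$ is the Schwarzschild exterior of mass $2\,m(g)$, whose isometry group is $O(n)$. The isometry that exchanges the two halves fixes a hypersurface pointwise, so it is the reflection across a hyperplane. Thus $M(\Sigma)$ is the part of the Schwarzschild exterior on one side of this hyperplane.
\end{proof}

\appendix

\section{Asymptotically flat manifolds}\label{af}

A complete, connected Riemannian manifold $(\tilde M,\tilde g)$ is asymptotically flat if $R(\tilde g)$ is integrable and, outside a compact set, there is a chart onto the complement of a ball in $\R^n$ in which \eqref{decay} holds. Its mass $\tilde m(\tilde g)$ is defined as in \eqref{mass}, with the first integral taken over the whole sphere and the second one omitted. If $\hat\Sigma$ is a closed separating hypersurface, $\tilde M(\hat\Sigma)$ is the closure of the unbounded component of its complement. We call $\hat\Sigma$ a horizon boundary if it is minimal and its components are the only connected closed minimal hypersurfaces in $\tilde M(\hat\Sigma)$. In the next three statements, $3\leq n\leq7$.

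\begin{lem}[{\cite[Lemma 4.1]{HI}, \cite[Theorem 5.1]{Eichmair}}]\label{outermost}
If an asymptotically flat manifold contains a closed minimal hypersurface $\tilde\Sigma$ that bounds a non-empty bounded region, then it has a horizon boundary $\hat\Sigma$ with $\tilde M(\hat\Sigma)\subset\tilde M(\tilde\Sigma)$.
\end{lem}

\begin{thm}[{\cite[Theorem 1.4]{BL}}]\label{RPI}
If $(\tilde M,\tilde g)$ is asymptotically flat with horizon boundary $\hat\Sigma$ and $R(\tilde g)\geq0$ in $\tilde M(\hat\Sigma)$, then
\begin{equation}\label{RPI closed}
\tilde m(\tilde g)\geq\frac12\,\bigg(\frac{|\hat\Sigma|_{\tilde g}}{\omega_{n-1}}\bigg)^{\frac{n-2}{n-1}}.
\end{equation}
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{LM}}]\label{RPI rigid}
Let $(N,\tilde g)$ be asymptotically flat with $R(\tilde g)\geq0$ and non-empty, compact, minimal boundary $\hat\Sigma$. Suppose that $\hat\Sigma$ is strictly outer-minimizing, that is, every other hypersurface enclosing it has larger area. If equality holds in \eqref{RPI closed}, then $(N,\tilde g)$ is isometric to the Schwarzschild exterior $\{x\in\R^n:|x|^{n-2}\geq\tilde m/2\}$ with the metric $(1+\frac{\tilde m}2\,|x|^{2-n})^{4/(n-2)}\,\bar g$, where $\tilde m=\tilde m(\tilde g)$.
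\end{thm}

The following lemma is needed only for Theorem \ref{rigidity}. Its proof is the usual extension of a jet by convolution.

\begin{lem}\label{chart}
Let $(M,g)$ be an asymptotically flat half-space such that, near infinity, $\pi^*g$ is smooth in doubled Fermi coordinates. Then the end of $(\tilde M,\pi^*g)$ is asymptotically flat with mass $2\,m(g)$.
\end{lem}

\begin{proof}
In the given chart, let $E(y,t)=\exp_y(t\,\nu)$ and $a_j(y)=\partial_t^j|_{t=0}(E(y,t)-(y,t))$ for $j=1,2,3$. By \eqref{decay} and the geodesic equation, $\partial^\ell a_j=O(|y|^{1-\tau-j-\ell})$ if $j+\ell\leq3$. Let $\rho$ be a smooth function supported in the unit ball of $\R^{n-1}$ with integral $1$ and vanishing first and second moments. For $x=(y,t)$ with $t\geq0$ and $|x|$ large, let
\[
\Psi(x)=x+\chi(4\,t/|y|)\,\sum_{j=1}^3\frac{t^j}{j!}\int_{\R^{n-1}}a_j(y+t\,z)\,\rho(z)\dd z.
\]
When differentiating the $j$-th term, we can move the first $j$ derivatives from $a_j$ to $\rho$ by integration by parts, each at the cost of a factor $t^{-1}$. Hence $\partial^\ell(\Psi-x)=O(|x|^{1-\tau-\ell})$ for $\ell\leq3$. As $\Psi$ is the identity on $\{t=0\}$, it defines a new chart near infinity in which \eqref{decay} holds. By the choice of $\rho$, $\Psi$ and $E$ agree to third order along $\{t=0\}$. So the reflection of the new chart is a $C^3$-chart of $\tilde M$, in which $\pi^*g$ is of class $C^2$ and satisfies \eqref{decay}. In this chart, $g_{in}=0$ on $\{t=0\}$ for $i<n$, so the mass is $2\,m(g)$ by symmetry. Approximation in the strong $C^3$-topology gives a smooth chart with the same decay and mass.
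\end{proof}

\section{Riemannian geometry}

Let $(N,g)$ be a Riemannian manifold of dimension $n\geq3$ with boundary. Let $\nu$ be the inward unit normal, $\gamma$ the induced metric, $h$ the tangential part of $-\nabla\nu$, and $H=\operatorname{tr}_\gamma h$. For $u>0$ and $c_n=4\,(n-1)/(n-2)$,
\begin{equation}\label{conformal}
R(u^{\frac4{n-2}}g)=u^{-\frac{n+2}{n-2}}\,(R\,u-c_n\,\Delta u),\qquad H(\partial N,u^{\frac4{n-2}}g)=u^{-\frac n{n-2}}\,(H\,u-\tfrac{c_n}2\,\partial_\nu u).
\end{equation}
The linearizations of $R$ and $H$ are
\begin{align*}
R'(k)&=\operatorname{div}\operatorname{div}k-\Delta\operatorname{tr}k-\langle\Ric,k\rangle,\\
2\,H'(k)&=(\operatorname{div}k-d\operatorname{tr}k)(\nu)+\operatorname{div}_\gamma\big(k(\nu,\cdot)|_{T\partial N}\big)-\langle h,k\rangle;
\end{align*}
see, e.g., \cite[\S2]{HH}. If $V$ is smooth and $k$ has compact support, integration by parts gives
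\begin{equation}\label{adjoint}
\int_NV\,R'(k)+2\int_{\partial N}V\,H'(k)=\int_N\langle\nabla^2V-(\Delta V)\,g-V\Ric,\,k\rangle-\int_{\partial N}\langle V\,h+(\partial_\nu V)\,\gamma,\,k\rangle.
\end{equation}

\begin{lem}[{\cite[Theorem 2.4.2 and \S3.2]{Davies}; see also \cite{Grigoryan}}]\label{green}
Suppose that $(N,g)$ is complete and connected and that
\begin{equation}\label{sobolev}
\|w\|_{L^{2n/(n-2)}}\leq S\,\|\nabla w\|_{L^2}
\end{equation}
for all smooth functions $w$ with compact support, which need not vanish on $\partial N$. Then the Neumann heat kernel is bounded by $C\,t^{-n/2}\exp(-d^2/(5\,t))$. Consequently, its integral in time, the Neumann Green function $G$, satisfies $0<G\leq C\,d^{2-n}$. The constants depend only on $n$ and $S$.
\end{lem}

\section{Area-minimizing property of the horizon}\label{exterior}

Let $(M,g)$ be an asymptotically flat half-space and $\Sigma$ be admissible. By the relative isoperimetric inequality, a minimizing sequence for $\alpha(g)$ has bounded volume. It therefore subconverges in $L^1_{loc}$ to a minimizer. The following fact is standard; cp.~\cite[Lemma 4.1]{HI} and \cite[Lemma 2.3]{Koerber}. We recall the argument.

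\begin{lem}\label{minimizing}
If $3\leq n\leq7$ and $\Sigma$ is a horizon boundary, then $\Omega$ is the only minimizer up to null sets. In particular, $\alpha(g)=|\Sigma|_g$ and every minimizing sequence converges to $\Omega$ in $L^1_{loc}$.
\end{lem}

\begin{proof}
Let $D$ be a minimizer. By orthogonality, the outward normal of $\Omega$ along $\Sigma$ extends to a compactly supported vector field $Z$ that is tangent to $\partial M$ and satisfies $|Z|\leq1$. If $D'$ has finite volume and perimeter, the divergence theorem on $\Omega\setminus D'$ gives
\[
P(D,g)\leq P(D'\cup\Omega,g)\leq P(D',g)+\sup|\operatorname{div}Z|\,\operatorname{vol}(D\setminus D').
\]
So $D$ is an almost minimizer of the perimeter without obstacle. Since $n\leq7$, the density estimates and the regularity theory for such sets \cite{Maggi,Gruter,DPM} show that the closure $\Sigma'$ of $\partial D\setminus\partial M$ is a compact $C^1$-hypersurface that meets $\partial M$ orthogonally along $\partial\Sigma'$. It is smooth and minimal away from $\Sigma$. Outward variations of $D$ are allowed, so $\Sigma'$ is a weak supersolution of the minimal surface equation with the natural boundary condition. By the strong maximum principle, a component of $\Sigma'$ that touches $\Sigma$ is a component of $\Sigma$. As $\Sigma$ is a horizon boundary, there are no other components. Since $M(\Sigma)\setminus\Sigma$ is connected and has infinite volume, $D=\Omega$.
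\end{proof}

\end{document}
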